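# The deformation complex of the Hecke category, cohomology of Coxeter groups, and rigidity of Soergel bimodules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the cohomology of the Panero–Shoikhet deformation complex of the Hecke category $\mathcal H$, in all degrees and for an arbitrary Coxeter group $W$ with a realization $\mathfrak h$. If the orders of the finite parabolic subgroups are invertible in the ground field, then
$$H^n(\mathcal H)\simeq\bigoplus_{p+2q=n}H^p\big(W,\ S(\mathfrak h^*)\otimes S^q\mathfrak h\big).$$
In particular, for finite $W$ the cohomology is the space of invariant polynomials on $\mathfrak h\oplus\mathfrak h^*$, and the category of Soergel bimodules is rigid. For general $W$, and for a reflection faithful $\mathfrak h$ with independent simple roots in characteristic 0, every graded formal deformation of $\mathcal H$ comes from a deformation of the representation $\mathfrak h$.

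## Introduction

### 0.1

The Davydov–Yetter complex [D], [Y] of a linear monoidal category $\mathcal C$ governs deformations of the associator. Panero and Shoikhet [PS] enlarged it to a complex $C^\bullet(\mathcal C)$, defined as a totalization over Joyal's category $\Theta_2$. Its third cohomology classifies first order deformations of all the linear data: the composition, the product of morphisms, and the associator. A closely related complex is studied in [PT]. These complexes are meant to play, for monoidal categories, the part of the Hochschild complex, with the operad $E_3$ in place of $E_2$, see [BD], [Sh].

To apply such a theory, one has to know the cohomology. For a fusion category in characteristic 0 it vanishes in positive degrees, which is Ocneanu rigidity [ENO]. For modules over a bialgebra one is led to the Gerstenhaber–Schack cohomology [PT].

Here we compute it for the Hecke categories, that is, for the categories of Soergel bimodules [So] and their diagrammatic versions [EW]. These are among the central monoidal categories of representation theory. They are not semisimple, so the composition of morphisms may be deformed, and the full complex of [PS] is needed.

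### 0.2

Let $(W,S)$ be a Coxeter system with $S$ finite, and let $\mathfrak h$ be a realization of it over a field $\Bbbk$, as in Section 2.1. Set $R=S(\mathfrak h^*)$, where $\mathfrak h^*$ has internal degree $2$ and $\mathfrak h$ has internal degree $-2$. Denote by $\mathcal H$ the Hecke category, and by $H^\bullet(\mathcal H)$ the cohomology of $C^\bullet(\mathcal H)$. We consider the condition

$(*)$ *the order of every finite parabolic subgroup of $W$ is invertible in $\Bbbk$.*

**Theorem A.** *Assume $(*)$. For every $n$ there is an isomorphism of graded vector spaces*
$$H^n(\mathcal H)\simeq\bigoplus_{p+2q=n}H^p\big(W,\ R\otimes S^q\mathfrak h\big).$$

The right-hand side is the cohomology of functions on the shifted cotangent bundle $T^*[2]$ of the quotient stack $[\mathfrak h/W]$. The group $W$ need not be finite or crystallographic, and it need not act faithfully on $\mathfrak h$. Condition $(*)$ cannot be dropped (Remark 4.3).

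The consequences for deformation theory are as follows.

**Theorem B.** *Assume $(*)$.*

1. *If $W$ is finite, every homogeneous formal deformation of $\mathcal H$ is trivial.*
2. *For any $W$, the graded first order deformations of $\mathcal H$ are classified by $H^1(W,\mathfrak{gl}(\mathfrak h))$.*
3. *Assume that $\operatorname{char}\Bbbk=0$, that $\mathfrak h$ is reflection faithful, and that the simple roots are linearly independent. Then taking Bott–Samelson bimodules gives a bijection from formal deformations of the representation $\mathfrak h$, up to conjugation, to graded formal deformations of $\mathcal H$, up to twists.*

Part (2) explains, for instance, the one-parameter deformation found by Elias [E] in affine type $A$. It comes from the cycle in the Coxeter graph, see Corollary 5.2.

### 0.3

We first show that $C^\bullet(\mathcal C)$ computes the derived endomorphisms of a module $U$ over the derived horizontal trace of $\mathcal C$. The trace was introduced by Gorsky, Hogancamp and Wedrich [GHW]. In general, the trace of $\mathcal H$ is not generated by the unit object. The main point is that, under $(*)$, the particular module $U$ does lie in the subcategory generated by the unit object (Theorem 3.3). This reduces the problem to one about the Hochschild chain algebra of $\mathcal H$, where the internal grading kills all possible differentials.

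The homology of that algebra was computed in [EL] in degree 0, and in [GHW] in all degrees. We recover it along the way. The proof of Theorem 3.3 adapts the Solomon–Tits argument to a cube of parabolically induced modules. The idea of assembling a Hecke category from its parabolic subcategories is due to Tao and Travkin [TT], and is used for cocenters in [LNY].

For finite Weyl groups over $\mathbb C$, the answer in Theorem A is the one given by the theory of character sheaves, see [BN], [HL]. For affine Weyl groups, an analogous algebra is computed by Li, Nadler and Yun [LNY]. These works use geometry which is not available for a general Coxeter group.

Theorem A is a statement about cohomology groups. We do not prove the $E_3$ conjecture of [PS], and we do not determine the higher operations on $C^\bullet(\mathcal H)$.

### 0.4 Organisation of the paper

In Section 1, we interpret the deformation complex of a pivotal category in terms of its derived horizontal trace.

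In Section 2, we recall the properties of the Hecke category that we use.

In Section 3, we study parabolic induction of the module $U$, and prove Theorem 3.3.

Theorem A is proven in Section 4, and Theorem B in Section 5.

## 1. The deformation complex and the derived horizontal trace

All vector spaces carry an internal $\mathbb Z$-grading, which is independent of the cohomological one and produces no signs. Spaces of linear maps and of cochains are direct sums of their homogeneous components. When we speak of the subcategory generated by some objects, shifts in both gradings are allowed.

### 1.1 Reminder on the deformation complex

Let $\mathcal C$ be a strict monoidal $\Bbbk$-linear category with unit object $\mathbb 1$. We write $XY$ for $X\otimes Y$. A *chain* of length $m$ is an element of
$$\mathcal C(X_0,X_1)\otimes\dots\otimes\mathcal C(X_{m-1},X_m).$$
The *shuffle product* of chains $X_\bullet$ and $L_\bullet$, of lengths $m$ and $b$, is a signed sum of chains from $X_0L_0$ to $X_mL_b$. Their arrows are those of the two given chains, tensored with identities and interleaved in all possible ways.

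For strict $\mathcal C$, the complex $C^\bullet(\mathcal C)=C^\bullet(\mathcal C,\mathcal C)(\mathrm{Id},\mathrm{Id})(\mathrm{id},\mathrm{id})$ of [PS] has the following form. A cochain of type $(n_1,\dots,n_k)$ has degree $k+\sum n_i$. It assigns, multilinearly, to $k$ chains $X^1_\bullet,\dots,X^k_\bullet$ of lengths $n_1,\dots,n_k$ a morphism
$$X^1_0\cdots X^k_0\to X^1_{n_1}\cdots X^k_{n_k}.$$
For $k=0$, a cochain is an endomorphism of $\mathbb 1$. The differential is the signed sum of the following operations:

- (a) the Hochschild differential in one of the chains;
- (b) substituting the shuffle product of two adjacent chains into one argument;
- (c) $\Psi\mapsto \mathrm{id}_X\otimes\Psi$ and $\Psi\mapsto\Psi\otimes\mathrm{id}_X$, where the new argument $X$ is a chain of length $0$.

### 1.2 The derived horizontal trace

Let $\mathcal P$ be a strict monoidal dg category, and let $\mathcal N$ be a dg subcategory. For objects $Y,Z$, consider the Hochschild chain complex
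$$\mathrm{Ch}(\mathcal N)(Y,Z)=\bigoplus_{m\ge0}\ \bigoplus_{X_0,\dots,X_m\in\mathcal N}\mathcal N(X_0,X_1)\otimes\dots\otimes\mathcal N(X_{m-1},X_m)\otimes\mathcal P(YX_m,X_0Z)[m].$$
We use its Morita invariance: an inclusion of full subcategories with the same thick envelope induces a quasi-isomorphism. So does a quasi-equivalence.

The *derived horizontal trace* of $\mathcal C$ [GHW] is the dg category $\mathcal T$ with the same objects as $\mathcal C$, and with $\mathcal T(Y,Z)=\mathrm{Ch}(\mathcal C)(Y,Z)$. The composition is
$$(L_\bullet,g)\circ(X_\bullet,f)=\big(\text{shuffle product of }X_\bullet\text{ and }L_\bullet,\ \ (X_0\otimes g)\circ(f\otimes L_b)\big).$$
The chain of length $0$ with $X_0=\mathbb 1$ gives a functor $\mathcal C\to\mathcal T$. The dg category $\mathcal T$ is concentrated in degrees $\le0$.

From now on $\mathcal C$ is pivotal. Define a right $\mathcal T$-module $U$ by
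$$U(Y)=\mathcal C(Y,\mathbb 1).$$
An element $f\colon YX\to XZ$ of length $0$ sends $u\colon Z\to\mathbb 1$ to the right partial trace of $(X\otimes u)\circ f\colon YX\to X$. Elements of positive length act by zero. This is compatible with the differential, by cyclicity of the partial trace.

### 1.3 The deformation complex as derived endomorphisms

Consider the bar complex of $U$ relative to $\mathcal C$:
$$\mathrm{Bar}(U)=\bigoplus_{k\ge0}\ U\otimes_{\mathcal C}\mathcal T^{\otimes_{\mathcal C}k}\otimes_{\mathcal C}\mathcal T\,[k].$$
The augmentation $\mathrm{Bar}(U)\to U$ is a homotopy equivalence of $\mathcal C$-modules.

**Proposition 1.1.** *The $\mathcal T$-module $\mathrm{Bar}(U)$ is semi-free, and*
$$C^\bullet(\mathcal C)\simeq \mathrm{Hom}_{\mathcal T}(\mathrm{Bar}(U),U)=\mathrm{RHom}_{\mathcal T}(U,U).$$

*Proof.* For any object $V$, the $\mathcal C$-module $\mathcal C(-,V)\otimes_{\mathcal C}\mathcal T=\mathcal T(-,V)$ is a direct sum of spaces of chains $X_\bullet$ tensored with the representable modules $\mathcal C(-,X_0VX_m^*)$. We iterate this, starting from $V=\mathbb 1$. It shows that $U\otimes_{\mathcal C}\mathcal T^{\otimes_{\mathcal C}k}$ is a direct sum of spaces of $k$-tuples of chains tensored with the modules
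$$\mathcal C\big(-,\ X^1_0\cdots X^k_0\,(X^1_{n_1}\cdots X^k_{n_k})^*\big).$$
All these generators lie in degrees $\le0$, so $\mathrm{Bar}(U)$ is semi-free.

By the Yoneda lemma, a map from the displayed module to $U$ is a morphism $X^1_0\cdots X^k_0\to X^1_{n_1}\cdots X^k_{n_k}$. This identifies the two complexes as graded spaces.

The differential of $\mathcal T$ gives the operations (a). The inner faces of the bar complex compose two adjacent factors $\mathcal T$, and give (b). The two outer faces are given by the action on $U$. They vanish on chains of positive length, and on a chain $X$ of length $0$ they contract $X$ with $X^*$. This gives (c). ∎

Set $A=\mathcal T(\mathbb 1,\mathbb 1)$. This is the Hochschild chain complex of $\mathcal C$, with the shuffle product. Denote by $\mathrm{Loc}(\mathbb 1)\subset D(\mathcal T)$ the localizing subcategory generated by $\mathcal T(-,\mathbb 1)$. By [Ke], evaluation at $\mathbb 1$ is an equivalence
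$$\mathrm{Loc}(\mathbb 1)\xrightarrow{\ \sim\ }D(A).\tag{1.1}$$

## 2. The Hecke category

### 2.1 Reminder

Let $(\mathfrak h,\{\alpha_s\},\{\alpha_s^\vee\})$ be a balanced realization of $(W,S)$ satisfying Demazure surjectivity [EW]. We assume that the finite dihedral parabolic subgroups act faithfully on $\mathfrak h$. Let $\mathcal H$ be the diagrammatic Hecke category of [EW]. It is strict monoidal, and its objects are the words in the letters $B_s$, $s\in S$. For reflection faithful $\mathfrak h$ in characteristic 0, it is equivalent to the category of Bott–Samelson bimodules.

We use the following three facts. The first is in [EW]. The other two are in [ARV, Section 6], and go back to [R] and [LW] in the case of bimodules.

**(H1)** The category $\mathcal H$ is pivotal, $B_s$ is self-dual of dimension $0$, and $\mathcal H(\mathbb 1,\mathbb 1)=R$. There are morphisms $\varepsilon_s\colon B_s\to\mathbb 1$ and $\delta_s\colon\mathbb 1\to B_s$ of degree $1$, with $\varepsilon_s\delta_s=\alpha_s$ and
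$$f\otimes\mathrm{id}_{B_s}-\mathrm{id}_{B_s}\otimes s(f)=\delta_s\circ\frac{f-s(f)}{\alpha_s}\circ\varepsilon_s\qquad(f\in R).$$

**(H2)** Consider the complexes
$$\Delta_s=\big(B_s\xrightarrow{\varepsilon_s}\mathbb 1(1)\big),\qquad \nabla_s=\big(\mathbb 1(-1)\xrightarrow{\delta_s}B_s\big),$$
with $B_s$ in cohomological degree $0$. They are mutually inverse in the homotopy category. For a reduced expression $w=s_1\cdots s_l$, the complexes $\Delta_w=\Delta_{s_1}\cdots\Delta_{s_l}$ and $\nabla_w=\nabla_{s_1}\cdots\nabla_{s_l}$ depend, up to homotopy equivalence, only on $w$.

**(H3)** For $x\ne y$, the complex of morphisms from $\Delta_x$ to $\nabla_y$ is acyclic.

For $J\subset S$, denote by $\mathcal H_J$ the full subcategory of words in the letters $B_s$, $s\in J$. It has the same three properties, for the group $W_J$.

Let $\mathcal P$ be the strict monoidal dg category whose objects are the words in the letters $B_s,\Delta_s,\nabla_s$. Its morphisms are the complexes of morphisms between the corresponding tensor products. It contains $\mathcal H$ as a full subcategory. We fix a reduced expression of each $w$, so that $\Delta_w,\nabla_w\in\mathcal P$. We write $\langle\ \rangle$ for the thick envelope in the homotopy category.

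### 2.2 The Bruhat filtration

Let $I\subset W$ be closed downwards in the Bruhat order. Denote by $\mathcal N_I\subset\mathcal H$ the full subcategory of the words all of whose subwords have product in $I$. If $IW_J=I$, then $\mathcal N_I$ is closed under right multiplication by $\mathcal H_J$.

**Lemma 2.1.**

1. *One has $\langle\mathcal N_I\rangle=\langle\Delta_x: x\in I\rangle=\langle\nabla_x:x\in I\rangle$.*
2. *If $x\notin I$ and $X\in\mathcal N_I$, then $\mathcal P(\Delta_x,X)$ and $\mathcal P(X,\nabla_x)$ are acyclic.*
3. *There is a morphism $\Delta_w\to\nabla_w$ with cone in $\langle\mathcal N_{\{x<w\}}\rangle$. The maps $R\to\mathcal P(\Delta_w,\Delta_w)\to\mathcal P(\Delta_w,\nabla_w)$, where the first is $f\mapsto\mathrm{id}\otimes f$, are quasi-isomorphisms.*

*Proof.* (1) We have $\Delta_xB_s\in\langle\Delta_x,\Delta_{xs}\rangle$. For $xs>x$ this follows from $B_s\in\langle\mathbb 1,\Delta_s\rangle$, and for $xs<x$ from $B_s\in\langle\mathbb 1,\nabla_s\rangle$. Hence a word lies in the envelope of the $\Delta_x$, where $x$ runs over the products of its subwords. Conversely, the terms of $\Delta_x$ are subwords of a reduced word for $x$. The same argument applies to $\nabla$.

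(2) follows from (1) and (H3).

(3) Take the product of the maps $\Delta_s\to\nabla_s$ which are the identity on $B_s$. Its cone is equivalent to a complex of proper subwords. The second map is then a quasi-isomorphism by (2). The first one is a quasi-isomorphism because $\Delta_w$ is invertible. ∎

## 3. Parabolic induction of the module $U$

### 3.1 The induced modules and their filtration

Let $\mathcal T$, $U$, $A$ be as in Section 1 for the category $\mathcal H$, and let $\mathcal T_J$, $U_J$, $A_J$ be the same objects for $\mathcal H_J$. Define right $\mathcal T$-modules
$$P_J(Y)=\mathrm{Bar}(U_J)\otimes_{\mathcal T_J}\mathcal T(Y,-).$$
Thus $P_J$ is the derived induction of $U_J$, and $P_S=\mathrm{Bar}(U)$. The inclusions $J\subset J'$ make $\{P_J\}$ a strictly commutative cube.

Enumerate the elements $w_0=e,w_1,w_2,\dots$ of $W$ in the order of non-decreasing length. Set
$$I_n^J=\{w_0,\dots,w_n\}W_J,\qquad I_{-1}^J=\varnothing.$$
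These sets are closed downwards. The subcomplexes $\mathrm{Ch}(\mathcal N_{I_n^J})(Y,-)\subset\mathcal T(Y,-)$ are $\mathcal T_J$-submodules. Tensoring them with $\mathrm{Bar}(U_J)$, we get an exhaustive increasing filtration $F_nP_J$ by $\mathcal H$-submodules. The maps of the cube preserve these filtrations.

Denote by $W^J$ the set of elements $w$ which have minimal length in $wW_J$.

**Proposition 3.1.** *Let $w=w_n$.*

1. *If $w\notin W^J$, then $\mathrm{gr}_nP_J=0$.*
2. *If $w\in W^J$, then $\mathrm{gr}_nP_J$ is quasi-isomorphic to the $\mathcal H$-module $Y\mapsto\mathcal P(Y\Delta_w,\nabla_w)$.*
3. *If $J\subset J'$ and $w\in W^{J'}$, then $\mathrm{gr}_nP_J\to\mathrm{gr}_nP_{J'}$ is a quasi-isomorphism.*

*Proof.* In case (1) we have $I_n^J=I_{n-1}^J$. So let $w\in W^J$. Then $I_n^J$ is the disjoint union of $I_{n-1}^J$ and $wW_J$. All the constructions below are natural in $Y$.

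*Step 1: a smaller model.* Set $\mathcal N=\mathcal N_{I_{n-1}^J}$ and $\mathcal G=\{\Delta_wL: L\in\mathcal H_J\}$. By Lemma 2.1(1),
$$\langle\mathcal G\rangle=\langle\Delta_{wu}:u\in W_J\rangle,\qquad\langle\mathcal N\cup\mathcal G\rangle=\langle\mathcal N_{I_n^J}\rangle .$$
By Lemma 2.1(2), the complexes of morphisms from $\mathcal G$ to $\mathcal N$ are acyclic. Let $\mathcal M\subset\mathcal N\cup\mathcal G$ be the quasi-equivalent subcategory in which these complexes are replaced by zero.

By Morita invariance, the $\mathcal T_J$-module $\mathrm{Ch}(\mathcal N_{I_n^J})(Y,-)/\mathrm{Ch}(\mathcal N)(Y,-)$ is quasi-isomorphic to
$$Q=\mathrm{Ch}(\mathcal M)(Y,-)\big/\mathrm{Ch}(\mathcal N)(Y,-).$$
The comparison goes through the full subcategory $\mathcal N_{I_n^J}\cup\mathcal G$, and is compatible with enlarging $J$. The complex $Q$ is spanned by the chains
$$X_0\to\dots\to X_a\to G_0\to\dots\to G_b,\qquad X_i\in\mathcal N,\quad G_j\in\mathcal G,\quad a\ge-1,\quad b\ge0,\tag{3.1}$$
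together with their coefficients. Let $N\subset Q$ be spanned by those with $b=0$ and $G_0=\Delta_w$. It is a subcomplex and an $\mathcal H_J$-submodule.

*Step 2: computation of $N$.* For a dg functor $F$ from $\mathcal P$ to complexes, set
$$\overline F(G)=\mathrm{Cone}\big(F\otimes^{\mathbb L}_{\mathcal N}\mathcal P(-,G)\to F(G)\big),$$
where the derived product is computed by the bar complex. Then $\overline F(G)$ is acyclic for $G\in\langle\mathcal N\rangle$. If $\mathcal P(X,G)$ is acyclic for all $X\in\mathcal N$, then $F(G)\to\overline F(G)$ is a quasi-isomorphism. By Lemma 2.1, for every $L\in\mathcal H_J$ we get quasi-isomorphisms
$$\overline F(\Delta_wL)\longrightarrow\overline F(\nabla_wL)\longleftarrow F(\nabla_wL).\tag{3.2}$$
Now $N(Z)=\overline F(\Delta_w)$ for the functor $F(X)=\mathcal P(Y\Delta_w,XZ)$. Therefore
$$N(Z)\simeq\mathcal P(Y\Delta_w,\nabla_wZ).\tag{3.3}$$

*Step 3: $Q$ is induced from $N$.* We claim that the action map
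$$\mu\colon\mathcal T_J\otimes_{\mathcal H_J}N\to Q$$
is a quasi-isomorphism. By the Yoneda lemma, the value of the source at $Z$ is a sum of spaces of chains $L_0\to\dots\to L_b$ in $\mathcal H_J$, tensored with
$$N(L_0ZL_b^*)=\overline{F_1}(\Delta_w),\qquad F_1(X)=\mathcal P(Y\Delta_wL_b,\ XL_0Z).$$

Filter the source by this number $b$, and filter the target by the number $b$ in (3.1). A shuffle produces at most $b$ arrows inside $\mathcal G$. It produces exactly $b$ of them only when all arrows of $L_\bullet$ come last. Hence $\mu$ preserves the filtrations, and $\mathrm{gr}\,\mu$ is a sum of tensor products of two kinds of maps.

The first kind is $\mathcal H_J(L_i,L_{i+1})\to\mathcal P(\Delta_wL_i,\Delta_wL_{i+1})$. It is a quasi-isomorphism, since $\Delta_w$ is invertible.

The second kind is right multiplication of chains by $L_0$:
$$\overline{F_1}(\Delta_w)\to\overline{F_2}(\Delta_wL_0),\qquad F_2(X)=\mathcal P(Y\Delta_wL_b,\ XZ).$$
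It commutes with (3.2), which identifies both sides with $\mathcal P(Y\Delta_wL_b,\nabla_wL_0Z)$. So it is a quasi-isomorphism as well. The filtrations are exhaustive and bounded below, and the claim follows.

*Step 4.* The module $\mathrm{Bar}(U_J)$ is semi-free over $\mathcal T_J$. Over $\mathcal H_J$ it is homotopy equivalent to $\mathcal H_J(-,\mathbb 1)$. Hence we have quasi-isomorphisms
$$N(\mathbb 1)\longrightarrow\mathrm{Bar}(U_J)\otimes_{\mathcal H_J}N\xrightarrow{\ \mu\ }\mathrm{Bar}(U_J)\otimes_{\mathcal T_J}Q\simeq\mathrm{gr}_nP_J.$$
Together with (3.3), this proves (2). These maps, as well as (3.2), commute with the inclusions coming from $J\subset J'$, which proves (3). ∎

### 3.2 The Hochschild chains of $\mathcal H$

The category $\mathcal H_\varnothing$ has a single object, with endomorphism algebra $R$. So $H^\bullet(A_\varnothing)=\Omega$, where $\Omega=R\otimes\Lambda(\mathfrak h^*)$ is the algebra of differential forms, with $i$-forms in degree $-i$. Set $\bar A=R\rtimes W$. For Soergel bimodules over $\mathbb C$, part (1) of the next statement is due to [GHW].

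**Proposition 3.2.**

1. *One has $H^\bullet(A)=\Omega\rtimes W$. In particular, $H^0(A)=\bar A$.*
2. *The complex $P_J(\mathbb 1)$ has cohomology only in degree $0$, and $H^0(P_J(\mathbb 1))=\Bbbk\otimes_{\Bbbk W_J}\bar A$, naturally in $J$.*

*Proof.* (1) For $G\in\mathcal P$, the element $\mathrm{id}_G$ is a cycle in $\mathrm{Ch}(\mathcal P)(\mathbb 1,\mathbb 1)\simeq A$. Its class $\chi(G)$ depends only on the homotopy type of $G$, and is the alternating sum of the classes of the terms of $G$. One has $\chi(GG')=\chi(G')\chi(G)$. Set
$$\sigma_s=1-\chi(B_s)=-\chi(\Delta_s)=-\chi(\nabla_s).$$
By (H2), the elements $\sigma_s$ satisfy the Coxeter relations. So we get elements $\sigma_w$, $w\in W$, with $\chi(\Delta_w)=\pm\sigma_{w^{-1}}$.

Consider the two algebra maps $R\to\mathcal P(\Delta_s,\Delta_s)$ given by $f\mapsto f\otimes\mathrm{id}$ and $f\mapsto\mathrm{id}\otimes s(f)$. They agree on cohomology, because by (H1) the map $\delta_s\cdot(f-s(f))/\alpha_s$ is a homotopy between their values at $f$. The target has cohomology only in degree $0$, so the two maps agree on Hochschild homology. This means that $\sigma_s\,\omega=s(\omega)\,\sigma_s$ for $\omega\in\Omega$.

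Now apply Steps 1–3 of the previous proof with $J=\varnothing$ and $Y=Z=\mathbb 1$. By Lemma 2.1(3), they show that $A$ has an exhaustive filtration by left $A_\varnothing$-modules whose $n$-th quotient is quasi-isomorphic to the free module on the cycle $\mathrm{id}_{\Delta_{w_n}}$. So the elements $\sigma_w$ form a basis of $H^\bullet(A)$ over $\Omega$.

(2) By Proposition 3.1 and Lemma 2.1(3), the complex $P_J(\mathbb 1)$ has cohomology only in degree $0$. Moreover, a basis of $H^0$ is given by the images of the elements $\sigma_{w^{-1}}f$, where $w\in W^J$ and $f$ runs over a basis of $R$.

Since $B_s$ has dimension $0$, the element $1\in U_J(\mathbb 1)$ is fixed by $\sigma_s$ for $s\in J$. Thus we have a map $\Bbbk\otimes_{\Bbbk W_J}\bar A\to H^0(P_J(\mathbb 1))$. It sends a basis to a basis. ∎

### 3.3 The module $U$ is generated by the unit object

**Theorem 3.3.** *Under condition $(*)$, one has $U\in\mathrm{Loc}(\mathbb 1)$.*

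*Proof.* We use induction on $r=|S|$. For $r=0$ there is only one object, and the statement is clear.

Let $r\ge1$. Induction from $\mathcal T_J$ to $\mathcal T$ preserves direct sums, and sends $\mathcal T_J(-,\mathbb 1)$ to $\mathcal T(-,\mathbb 1)$. So $P_J\in\mathrm{Loc}(\mathbb 1)$ for all $J\ne S$, by the induction hypothesis. Consider the total complex of the punctured cube,
$$K=\bigoplus_{J\subsetneq S}P_J\big[\,|S\setminus J|-1\,\big]\ \in\ \mathrm{Loc}(\mathbb 1).$$
It comes with a map $e\colon K\to P_S\simeq U$, whose cone is the total complex of the whole cube.

Let $w=w_n$, and suppose that $ws>w$ for some $s\in S$. For $J\not\ni s$, we have $w\in W^J$ if and only if $w\in W^{J\cup\{s\}}$. By Proposition 3.1, all the maps $\mathrm{gr}_nP_J\to\mathrm{gr}_nP_{J\cup\{s\}}$ are quasi-isomorphisms. Hence $\mathrm{gr}_n\mathrm{Cone}(e)$ is acyclic.

If $W$ is infinite, such an $s$ exists for every $w$. Then $e$ is a quasi-isomorphism, and we are done.

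Let $W$ be finite. The only element with no such $s$ is the longest element $w_S$, and it lies in $W^J$ only for $J=\varnothing$. By Proposition 3.1(2), in the derived category of $\mathcal H$-modules,
$$\mathrm{Cone}(e)\simeq\Phi[r],\qquad\Phi(Y)=\mathcal P(Y,\nabla_{w_S}\nabla_{w_S}).\tag{3.4}$$
The module $\Phi$ is represented by an invertible object. So its algebra of endomorphisms of degree $0$ is $\Bbbk$, and $\Phi$ is indecomposable.

The complexes $P_J(\mathbb 1)$ lie in degrees $\le0$, so they project to their $H^0$, compatibly with the maps of the cube. By Proposition 3.2(2), this gives a quasi-isomorphism of $A$-modules
$$K(\mathbb 1)\simeq\Sigma\otimes_{\Bbbk W}\bar A .$$
Here $\Sigma$ is the chain complex of the Coxeter complex of $W$, which is a sphere of dimension $r-1$. Since $\Bbbk W$ is semisimple, $\Sigma\simeq\Bbbk\oplus\mathrm{sgn}[r-1]$.

By (1.1), we get a decomposition $K\simeq K'\oplus K''$ in $\mathrm{Loc}(\mathbb 1)$. In it $K''\ne0$, and the restriction $e'\colon K'\to U$ of $e$ is a quasi-isomorphism on the object $\mathbb 1$.

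It remains to show that $e'$ is a quasi-isomorphism on all objects. For this we restrict to $\mathcal H$. As an $\mathcal H$-module, $U$ is represented by $\mathbb 1$, so $e'$ has a section. Therefore, in the derived category of $\mathcal H$-modules,
$$\mathrm{Cone}(e)\simeq\mathrm{Cone}(e')\oplus K''[1].$$
The left-hand side is indecomposable by (3.4), and $K''\ne0$. Hence $\mathrm{Cone}(e')=0$, and $U\simeq K'$. ∎

## 4. The computation of the cohomology

*Proof of Theorem A.* By Proposition 3.2, the $A$-module $U(\mathbb 1)=R$ is the module $\Bbbk\otimes_{\Bbbk W}\bar A$, restricted along $A\to H^0(A)=\bar A$. By Proposition 1.1, Theorem 3.3 and (1.1),
$$C^\bullet(\mathcal H)\simeq\mathrm{RHom}_A(R,R)\simeq\mathrm{RHom}_{\bar A}(R,E),\qquad E=\mathrm{RHom}_A(\bar A,R).\tag{4.1}$$
Here $E$ is a complex of $\bar A$-modules, by means of left multiplication on the first argument.

We first find the cohomology of $E$. Consider the Eilenberg–Moore spectral sequence
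$$\mathrm{Ext}_{H^\bullet(A)}(\bar A,R)\Longrightarrow H^\bullet(E).$$
It is natural for left multiplication by $\bar A$, and converges because $A$ lies in degrees $\le0$. By Proposition 3.2(1), its initial term is
$$\mathrm{Ext}_{\Omega\rtimes W}(\bar A,R)=\mathrm{Ext}_\Omega(R,R)=\bigoplus_{q\ge0}R\otimes S^q\mathfrak h,$$
with the standard action of $\bar A$. The $q$-th summand has total degree $2q$, so the sequence degenerates. Thus $E$ has no odd cohomology, and
$$E_q:=H^{2q}(E)=R\otimes S^q\mathfrak h=S^q\mathfrak h\otimes_{\Bbbk W}\bar A .$$

Next we show that $E$ splits. Let $q'<q$. For every $j$ we have
$$\mathrm{Ext}^j_{\bar A}(E_q,E_{q'})=\mathrm{Ext}^j_{\Bbbk W}(S^q\mathfrak h,\ R\otimes S^{q'}\mathfrak h).$$
The first argument on the right is concentrated in internal degree $-2q$, and the second lies in internal degrees $\ge-2q'>-2q$. So this group vanishes in internal degree $0$.

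The connecting morphism $E_q[-2q]\to(\tau_{<2q}E)[1]$ has internal degree $0$, and is therefore zero. Hence each $E_q[-2q]$ maps to $E$, inducing the identity on $H^{2q}$. We conclude that $E\simeq\bigoplus_qE_q[-2q]$ in $D(\bar A)$.

Finally, $\mathrm{Ext}^p_{\bar A}(R,E_q)=H^p(W,E_q)$. Substituting this into (4.1) proves the theorem. ∎

**Corollary 4.1.** *Let $W$ be finite, of order invertible in $\Bbbk$. Then $H^{\mathrm{odd}}(\mathcal H)=0$, and restriction of cochains to $\mathcal H_\varnothing$ gives an isomorphism*
$$H^\bullet(\mathcal H)\xrightarrow{\ \sim\ }S\big(\mathfrak h^*\oplus\mathfrak h[-2]\big)^W.$$

*Proof.* Restriction is induced by the map $P_\varnothing\to U$, whose value at $\mathbb 1$ is $\bar A\to R$. In terms of (4.1), it is the map $\mathrm{RHom}_{\bar A}(R,E)\to E$. On cohomology this is the inclusion of the $W$-invariants. ∎

**Example 4.2.** Let $W=W_f\ltimes\Lambda$ be an affine Weyl group, acting on the reflection representation $\mathfrak h$ of $W_f$ in characteristic $0$. The lattice $\Lambda$ acts trivially, and Theorem A gives
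$$H^\bullet(\mathcal H)\simeq\big(S(\mathfrak h^*)\otimes\Lambda(\mathfrak h^*)\otimes S(\mathfrak h)\big)^{W_f}.$$
The generators of the three factors have cohomological degrees $0,1,2$. This is the additive counterpart of an algebra found in [LNY].

**Remark 4.3.** Condition $(*)$ is needed. Let $W=\mathbb Z/2$ act on $\Bbbk^2$ by permutations, with $\operatorname{char}\Bbbk=2$. A $1$-cocycle of internal degree $0$ is a natural endomorphism $\Psi$ of the identity functor such that $\Psi_{XY}=\Psi_X\otimes1+1\otimes\Psi_Y$. Then $\Psi_{\mathbb 1}=0$, and $\Psi_{B_s}$ is a scalar. Naturality with respect to $\varepsilon_s$ gives $\Psi=0$. So $H^1(\mathcal H)$ vanishes in internal degree $0$, while $H^1(W,\Bbbk)\neq0$.

## 5. Deformations of the Hecke category

### 5.1 Difference classes

By a formal deformation we mean a deformation over $\Bbbk[[t]]$ of the composition, the product of morphisms and the associator, normalised as in [PS, Section 6.1]. Deformations are considered up to twists congruent to the identity modulo $t$. A deformation is *homogeneous* if it respects the internal grading for some degree of $t$. It is *graded* if this degree is $0$.

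By [PS, Theorem 6.1], first order deformations modulo twists are classified by $H^3$. Suppose that two deformations agree modulo $t^n$. The coefficient of $t^n$ in their difference satisfies the linearised monoidal axioms, so it is a $3$-cocycle. If its class vanishes, then a twist congruent to the identity modulo $t^n$ makes the deformations agree modulo $t^{n+1}$.

*Proof of Theorem B(1) and (2).* If $W$ is finite, then $H^3(\mathcal H)=0$ by Corollary 4.1. So a homogeneous deformation is trivialised order by order, and the twists converge $t$-adically. This proves (1).

For any $W$, Theorem A gives
$$H^3(\mathcal H)\simeq H^3(W,R)\oplus H^1(W,R\otimes\mathfrak h).$$
In internal degree $0$ this is $H^3(W,\Bbbk)\oplus H^1(W,\mathfrak{gl}(\mathfrak h))$. The group $W$ acts on its contractible Davis complex with finite parabolic stabilizers and contractible quotient [Da]. So $H^3(W,\Bbbk)=0$ by $(*)$, which proves (2). ∎

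### 5.2 Deformations of the realization

We now make the assumptions of Theorem B(3). Let $\mathcal O$ be the completed local ring of the scheme $\mathrm{Hom}(W,GL(\mathfrak h))$ at the given representation.

**Lemma 5.1.** *The ring $\mathcal O$ is a power series ring. Bott–Samelson bimodules for the universal representation over $\mathcal O$ form a flat graded deformation $\mathcal H_{\mathcal O}$ of $\mathcal H$.*

*Proof.* A lift of the representation to an Artin ring is given by lifts of $\alpha_s$ and $\alpha_s^\vee$, up to rescaling. The numbers $a_{su}=\langle\alpha_s^\vee,\alpha_u\rangle$ must satisfy
$$a_{ss}=2,\qquad a_{su}=a_{us}=0\ \text{ if } m_{su}=2,\qquad a_{su}a_{us}\ \text{ is undeformed if } 3\le m_{su}<\infty.\tag{5.1}$$
These conditions are necessary, because representations of finite groups are rigid in characteristic 0.

They are also sufficient. For $m_{su}=2$ they say that the two reflections commute. For $3\le m_{su}<\infty$, the plane spanned by $\alpha_s^\vee$ and $\alpha_u^\vee$ has a pointwise fixed complement. On this plane the characteristic polynomial of $su$ is undeformed, and divides $x^{m_{su}}-1$.

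The equations (5.1) define a smooth scheme of matrices. Since the roots are independent, the map from the coroots to the matrix $(a_{su})$ is linear and surjective. Hence $\mathcal O$ is formally smooth.

The representation over the fraction field of $\mathcal O$ is again reflection faithful, since fixed subspaces can only shrink under generization. By Soergel's Hom formula [So], the graded spaces of morphisms between Bott–Samelson bimodules have the same dimensions at the generic and at the closed point. In each degree, the morphisms over $\mathcal O$ form the kernel of a map of finite free $\mathcal O$-modules. This map has the same rank at both points. So its kernel is a direct summand, and commutes with base change. ∎

*Proof of Theorem B(3).* The representation can be recovered from the category. Indeed, $\mathfrak h^*$ is the degree $2$ part of $\mathrm{End}(\mathbb 1)$. The hyperplane fixed by $s$ consists of those $f\in\mathfrak h^*$ for which $f\otimes\mathrm{id}_{B_s}=\mathrm{id}_{B_s}\otimes f$. The line of $\alpha_s$ is spanned by the compositions $\mathbb 1\to B_s\to\mathbb 1$ of degree $2$. These descriptions hold for every base change of $\mathcal H_{\mathcal O}$, and are preserved by twists. So two deformations of $\mathfrak h$ give equivalent deformations of $\mathcal H$ if and only if they are conjugate.

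In particular, the first order part of $\mathcal H_{\mathcal O}$ defines an injective linear map
$$\kappa\colon H^1(W,\mathfrak{gl}(\mathfrak h))\to H^3(\mathcal H)_0 .$$
By part (2), the two spaces have the same finite dimension. So $\kappa$ is bijective.

Let $\mathcal H_t$ be a graded formal deformation. Suppose that, after a twist, it agrees modulo $t^n$ with the base change of $\mathcal H_{\mathcal O}$ along some $\varphi\colon\mathcal O\to\Bbbk[[t]]$. The difference class is $\kappa([z])$ for some tangent vector $z$ to $\mathrm{Spec}\,\mathcal O$. Since $\mathcal O$ is a power series ring, we can replace $\varphi$ by $\varphi+t^nz$ in coordinates. This makes the difference class zero, so after another twist the two deformations agree modulo $t^{n+1}$.

Passing to the limit, we obtain a deformation of $\mathfrak h$ whose category of Bott–Samelson bimodules is equivalent to $\mathcal H_t$. ∎

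**Corollary 5.2.** *In the situation of Theorem B(3), assume that the simple roots form a basis of $\mathfrak h^*$. Let $\Gamma$ be the Coxeter graph, and let $e_\infty$ be the number of its edges labelled $\infty$. Then the graded deformations of $\mathcal H$ are unobstructed, and*
$$\dim H^3(\mathcal H)_0=b_1(\Gamma)+e_\infty .$$
*In particular, $\mathcal H$ has no non-trivial graded deformations if and only if $\Gamma$ is a forest with finite labels.*

*Proof.* Unobstructedness follows from Lemma 5.1 and the bijectivity of $\kappa$. When the roots form a basis, a deformation of $\mathfrak h$ up to conjugation is a deformation of the matrix $(a_{su})$ subject to (5.1), up to rescaling of the roots. An edge with a finite label contributes one parameter, and an edge labelled $\infty$ contributes two. The entries along all edges are non-zero, by reflection faithfulness. So the rescalings remove $|S|-|\pi_0(\Gamma)|$ parameters. ∎
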